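\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Sharp Threshold for Optimizing over the Core of\\ Linear Production Games with Non-transferable Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well social welfare can be optimized in polynomial time over the core of a non-transferable utility linear production game.
A design is $\alpha$-stable if no coalition can use its own resources to multiply the utility of each of its members by more than $\alpha$.
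Let $\beta^*(\alpha)$ be the largest root of $\beta=1-e^{-\alpha\beta}$.
For games with a single resource, and more generally with proportional endowments, we show that for every $\beta<\beta^*(\alpha)$ one linear program finds an $\alpha$-stable design with at least a $\beta$ fraction of the best welfare in the exact core.
For every $\beta>\beta^*(\alpha)$ this task is NP-hard, even for utilitarian or maximin welfare, and no compact mixed-integer formulation achieves it unless $\mathrm{NP}=\text{co-NP}$.
The welfare loss thus decays exponentially in $\alpha$, whatever the number of players.
The algorithm extends to piecewise-linear concave valuations with $\alpha+1$ in place of $\alpha$.
For unrestricted endowments and a given core design, the threshold is exactly $1-1/\alpha$, already with two resources.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In this paper, we settle the approximability of welfare maximization over the core of \emph{non-transferable utility linear production} (NTU LP) games.
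In these games, due to \citet{mt25}, players pool resources to produce public goods, and any coalition may withdraw its resources and produce on its own.
A planner seeks the best design among those that no coalition would abandon.
\citet{mt25} ask whether such a design can be found efficiently.
They prove that testing core membership is co-NP-complete.
They also propose a cutting plane method, which solves a mixed-integer program (MIP) in each iteration and has no known polynomial bound on its number of iterations.

Finding \emph{some} stable design is often easy.
With a single resource, a design of maximum Nash welfare is in the core \citep{fgm16}.
However, that design ignores the planner's objective, and it can be far worse than other designs in the core.
Suppose that coalitions stay as long as leaving would not multiply all their utilities by more than $\alpha$.
What fraction of the best core welfare can the planner then secure efficiently?
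We give the exact answer for every $\alpha$.

\subsection{Motivating Example: A Welfare versus Certification Dilemma}
\label{sec:example}

A transit agency divides a unit budget between two lines, A and B.
Each of $n\ge 3$ riders contributes $1/n$.
Rider $i<n$ has utility $(i/n)x_A+x_B$, and rider $n$ has utility $n^2x_A$.

Funding only line A is in the core.
Rider $n$ cannot do better.
A coalition of $s$ other riders can give its members at most $s/n$, and one of them already has that much.
The average utility of this design is at least $n$.
In contrast, the first-order condition for Nash welfare gives $1/x_A\ge\sum_{i<n}(1-i/n)=(n-1)/2$, so the Nash design has average utility at most $4$.

The appeal of the Nash design is that its stability is easy to verify.
For each line, take the ratio of a rider's value for the line to her current utility, and average it over the riders.
If every line scores at most $\alpha$, then no coalition can gain more than a factor $\alpha$.
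The Nash design scores $1$.
The design that funds only A has a score of about $\ln n$ for line B, so the test says little about it.

Now move a tenth of the budget from A to B.
The score of line B becomes
\[
\frac1n\sum_{i<n}\frac{1}{0.9\,i/n+0.1}\le\int_0^1\frac{dt}{0.9t+0.1}<2.56,
\]
and line A scores at most $1/0.9$.
We show that every core design of every single-resource game can be repaired at this rate.
We also show that, unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm achieves a better rate.

\subsection{Contributions}
\label{sec:contributions}

An \emph{$(\alpha,\beta)$-approximation} returns an $\alpha$-stable design with at least a $\beta$ fraction of the best objective value in the exact core.
There is a folklore baseline: spend a $1/\alpha$ share of the resources on a core design and the rest on an unconstrained optimum.
This gives $\beta=1-1/\alpha$, and we know of no better earlier guarantee for constant $\alpha$.
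Let $\beta^*(\alpha)$ be the largest root of
\[
\beta=1-e^{-\alpha\beta}.
\]
We prove the following.
\begin{enumerate}
\item
For games with proportional endowments, which include all games with one resource and positive budgets, the approximation threshold is exactly $\beta^*(\alpha)$ (Theorem~\ref{thm:main}).
One linear program attains every smaller value, and every larger value is NP-hard.
Compact MIP formulations face the same limit (Corollary~\ref{cor:mip}).
For instance, $99\%$ of the best core welfare can be secured at $\alpha=4.66$, whereas the baseline needs $\alpha=100$.

\item
For piecewise-linear concave valuations, the same welfare can be secured with stability $\alpha+1$ (Theorem~\ref{thm:lp}).
This is optimal up to the additive $1$.

\item
For unrestricted endowments the baseline is optimal, already with two resources (Theorem~\ref{thm:two}).

\item
With proportional endowments, polynomially many calls to a membership MIP give $(2+\epsilon)$-stability with an arbitrarily small loss in welfare (Theorem~\ref{thm:cuts}).
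\end{enumerate}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:core} contains the results.
Section~\ref{sec:transit} specializes them to transit planning, and Section~\ref{sec:conclusion} lists what remains open.
Two longer proofs are in the Appendix.

\section{Related Work}
\label{sec:related}

NTU LP games are a public goods counterpart of the linear production games of \citet{owen75}.
\citet{mt25} use the theorem of \citet{scarf67} to give conditions for a non-empty core, and they represent the core by a MIP of exponential size.
Their case study and their hardness instances have a single resource.

Most algorithmic work on the core for public goods looks for one stable outcome.
\citet{foley70} showed that Lindahl equilibria are in the core.
\citet{fgm16} computed them for linear utilities through Nash welfare, and \citet{kp25} treated funding caps.
For monotone concave utilities, \citet{msww22} showed that the Nash design is $2$-stable.
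\citet{pv26} improved the factor to $e/(e-1)$ by repeated Nash bargaining.
For approval-based committees, \citet{bgp26} proved that the core is non-empty and found a member in polynomial time.
These results do not optimize a planner's objective over the core.
Work on the price of fairness, such as \citet{mps20}, does consider welfare, but compares fair outcomes with the unconstrained optimum.

The score in Section~\ref{sec:example} is the proportional fairness ratio.
It is known to certify approximate stability; see \citet{ekps24}.
In the other direction, \citet{msw22} showed that a price-based linear program estimates the stability of a committee within a logarithmic factor, and that this factor is tight for that program.
\citet{allsv24} gave related comparisons for divisible budgets with approval ballots.
Our structural theorem replaces the logarithm of the number of players by a constant, at the cost of a small share of the budget.
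Its proof maximizes Nash welfare on top of a fixed base allocation, a device that also appears in \citet{bghjms22} and \citet{pv26}.

Regarding lower bounds, \citet{msw22} proved that estimating the stability of a given committee within a factor below $1+1/e$ is NP-hard.
Our reduction starts from Label Cover.
It uses subsets of labels as in \citet{feige98}, and tests at many scales in the spirit of \citet{dfhs08}.
The idea of revealing random coordinates until further ones carry little information is familiar from parallel repetition \citep{fk00}.

\section{Optimization over the Core}
\label{sec:core}

Section~\ref{sec:framework} defines the problem and states the main theorem.
Section~\ref{sec:structure} shows that core designs can be repaired into certifiable ones and proves the lower bounds.
Section~\ref{sec:algorithms} gives the algorithms.
Table~\ref{tab:notation} collects the notation.

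\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Symbol & Meaning\\ \hline
$N$, $J$, $K$ & Players, goods, and resources\\
$X(S)$, $X$ & Designs affordable by coalition $S$ and by $N$\\
$u_i$, $\bar u_i$ & Utility of player $i$ and its maximum over $X$\\
$w_i$ & Share of player $i$ under proportional endowments\\
$g$, $\OPT$ & Objective and its maximum over core designs\\
$\kappa$, $\beta^*$ & The function in \eqref{eq:kappa} and its inverse\\
$\rho$, $\hat\rho$ & The stability certificates \eqref{eq:rho} and \eqref{eq:rhohat}\\ \hline
\end{tabular}
\caption{Notation.}
\label{tab:notation}
\end{table}

\subsection{Mathematical Framework}
\label{sec:framework}

A game consists of a production matrix $A\in\Q^{K\times J}$ and, for each player $i\in N$, an endowment $b^i\in\Q^K$ and a valuation $v^i\in\Q^J$.
A coalition is a non-empty set $S\subseteq N$.
It owns $b(S)=\sum_{i\in S}b^i$ and can afford the designs in
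\[
X(S)=\{x\in\R^J_{\ge0}:Ax\le b(S)\}.
\]
We write $X=X(N)$ and $u_i(x)=(v^i)^Tx$.
We assume that each $X(S)$ is non-empty and bounded, and that each $u_i$ is non-negative on each $X(S)$.
Under these conditions the core is non-empty \citep{mt25}.

The objective $g$ is non-negative on $X$, and is given explicitly as a sum of minima of affine functions.
Examples are the utilitarian objective $\sum_iu_i(x)$, its weighted versions, and the maximin objective $\min_iu_i(x)$.

\begin{definition}
\label{def:stable}
Let $\alpha\ge1$.
A design $x\in X$ is \emph{$\alpha$-stable} if there is no coalition $S$ and $y\in X(S)$ with $u_i(y)>\alpha u_i(x)$ for all $i\in S$.
A \emph{core design} is a $1$-stable design, and $\OPT$ is the maximum of $g$ over core designs.
An \emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that returns an $\alpha$-stable design $x$ with $g(x)\ge\beta\cdot\OPT$.
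\end{definition}

Core designs are the designs whose utility vectors lie in the usual NTU core.
The least $\alpha$ for which a design is $\alpha$-stable is the multiplicative least objection of \citet{mt25}.

Endowments are \emph{proportional} if $b^i=w_ib(N)$ for rational shares $w_i>0$ that sum to one.
In this case $X(S)=w(S)X$, where $w(S)=\sum_{i\in S}w_i$.
Let $\bar u_i=\max_{x\in X}u_i(x)$.
A player with $\bar u_i=0$ never objects.
We omit such players from all sums and constraints, which only helps the bounds below.
Since player $i$ can afford $w_iX$, every core design $x^*$ satisfies
\begin{equation}
\label{eq:ir}
u_i(x^*)\ge w_i\bar u_i>0 .
\end{equation}

For $0<\beta<1$, define
\begin{equation}
\label{eq:kappa}
\kappa(\beta)=\int_0^1\frac{dt}{1-\beta+\beta t}=\frac1\beta\ln\frac1{1-\beta}.
\end{equation}
This function increases from $1$ to $\infty$.
Its inverse is $\beta^*$, and $\beta^*(1)=0$.

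\begin{theorem}
\label{thm:main}
Fix $\alpha\ge1$ and $0<\beta\le1$, and consider NTU LP games with proportional endowments.
If $\beta<\beta^*(\alpha)$, there is an $(\alpha,\beta)$-approximation.
If $\beta>\beta^*(\alpha)$, there is none unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

The two halves are Theorems~\ref{thm:lp} and~\ref{thm:hard}.

\subsection{Structural Results}
\label{sec:structure}

Endowments are proportional from here on, except in Theorem~\ref{thm:two}.

\subsubsection{Certifiable Designs near the Core}
\label{sec:repair}

For a design $x$ with positive utilities, its proportional fairness ratio is
\begin{equation}
\label{eq:rho}
\rho(x)=\max_{y\in X}\sum_{i\in N}w_i\frac{u_i(y)}{u_i(x)}.
\end{equation}
If $\rho(x)\le\alpha$, then $x$ is $\alpha$-stable.
Indeed, if $w(S)u_i(y)>\alpha u_i(x)$ for all $i\in S$, then the members of $S$ alone contribute more than $\alpha$ to the sum.
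The function $\rho$ is convex and can be evaluated by linear programming.
As Section~\ref{sec:example} shows, it is not bounded by any constant on the core.
However, redirecting a constant share of the resources always makes it bounded.

\begin{theorem}
\label{thm:repair}
For every core design $x^*$ and every $0<\beta<1$, there is $z\in X$ with
\[
\rho\bigl(\beta x^*+(1-\beta)z\bigr)\le\kappa(\beta).
\]
\end{theorem}
\begin{proof}
Choose $z\in X$ to maximize $\sum_iw_i\ln\bigl(\beta u_i(x^*)+(1-\beta)u_i(z)\bigr)$, and let $x=\beta x^*+(1-\beta)z$.
By \eqref{eq:ir}, the arguments of the logarithms are positive throughout $X$.
The first-order condition says that $\sum_iw_i(u_i(y)-u_i(z))/u_i(x)\le0$ for all $y\in X$.
Hence
\[
\rho(x)=\sum_iw_i\frac{u_i(z)}{u_i(x)}=\sum_i\frac{w_i}{1-\beta+\beta r_i},
\qquad\text{where } r_i=\frac{u_i(x^*)}{u_i(z)}\in(0,\infty].
\]
Number the players so that $r_1\le r_2\le\cdots$, and let $W_i=w_1+\cdots+w_i$.
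The coalition $\{1,\dots,i\}$ can afford $W_iz$.
Since $x^*$ is a core design, some $j\le i$ has $W_iu_j(z)\le u_j(x^*)$.
Thus $r_i\ge r_j\ge W_i$, and
\[
\rho(x)\le\sum_i\frac{w_i}{1-\beta+\beta W_i}\le\kappa(\beta),
\]
because the sum is a lower Riemann sum for the integral in \eqref{eq:kappa}.
\end{proof}

The repaired design has objective value at least $\beta g(x^*)$, since $g$ is concave and non-negative.
So the convex program $\max\{g(x):x\in X,\ \rho(x)\le\kappa(\beta)\}$ has value at least $\beta\cdot\OPT$.
Solving it requires no knowledge of $x^*$.

\subsubsection{Diminishing Returns}
\label{sec:concave}

In a game with \emph{concave valuations}, each utility has the form $u_i(x)=\min_\ell\bigl((v^{i\ell})^Tx+c_{i\ell}\bigr)$ and is non-negative on the cone $\mathcal C=\R_{\ge0}X$.
A concave function that is non-negative on a ray is non-decreasing along it.
Therefore,
\begin{equation}
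\label{eq:mono}
u_i(x+y)\ge u_i(x)\quad\text{and}\quad u_i(\lambda x)\ge\min\{\lambda,1\}\,u_i(x)\qquad\text{for all } x,y\in\mathcal C,\ \lambda\ge0 .
\end{equation}
In particular, \eqref{eq:ir} still holds.
The core also remains non-empty.
Given balancing weights $\lambda^S$ and designs $x^S\in X(S)$, the design $\sum_S\lambda^Sx^S$ lies in $X$ and gives player $i$ at least $\sum_{S\ni i}\lambda^Su_i(x^S)$.
The game is thus balanced, and balanced games have non-empty cores \citep{scarf67}.

For $y\in X$ and $t\ge0$, let $\hat u_i(y,t)=\min_\ell\bigl((v^{i\ell})^Ty+c_{i\ell}t\bigr)$.
This function is concave and non-negative, and it equals $t\,u_i(y/t)$ when $t>0$.
For $s\in\R^N_{\ge0}$, define
\begin{equation}
\label{eq:rhohat}
\hat\rho(s)=\sup\Bigl\{\sum_{i\in N}w_i\bigl(s_i\hat u_i(y,t_i)-t_i\bigr):y\in X,\ t\in\R^N_{\ge0}\Bigr\}.
\end{equation}
For linear valuations and $s_i=1/u_i(x)$, this equals $\rho(x)$.

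\begin{lemma}
\label{lem:cert}
Suppose that $\hat\rho(s)\le\alpha$ and that $s_iu_i(x)\ge\lambda>0$ for all $i$.
Then $x$ is $\frac{\alpha+1}{\lambda}$-stable.
If the valuations are linear, then $x$ is $\frac\alpha\lambda$-stable.
\end{lemma}
\begin{proof}
Suppose that a coalition $S$ of share $w$ and some $y\in X$ satisfy $u_i(wy)>\frac{\alpha+1}{\lambda}u_i(x)$ for all $i\in S$.
Take $t_i=1/w$ for $i\in S$ and $t_i=0$ otherwise.
For $i\in S$ we get $s_i\hat u_i(y,t_i)-t_i=(s_iu_i(wy)-1)/w>\alpha/w$, and the other terms are non-negative.
Hence $\hat\rho(s)>\alpha$, a contradiction.
In the linear case, the same argument with $t=0$ gives the better factor.
\end{proof}

Theorem~\ref{thm:repair} carries over with the same constant.
The proof, given in the Appendix, uses a minimax inequality in place of Nash welfare.

\begin{theorem}
\label{thm:repairconcave}
In a game with concave valuations, for every core design $x^*$ and every $0<\beta<1$, there is $z\in X$ such that $s_i=1/u_i(\beta x^*+(1-\beta)z)$ satisfies $\hat\rho(s)\le\kappa(\beta)$.
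\end{theorem}

\subsubsection{Complexity}
\label{sec:complexity}

We return to linear valuations.
The lower bounds rest on the following lemma, proved in the Appendix.
Write $|x|$ for the sum of the coordinates of a non-negative vector $x$.

\begin{lemma}
\label{lem:tests}
Fix a rational $0<\eta<1$ and a finite set $P\subseteq(0,1)$ of rationals.
In polynomial time, one can map a 3-CNF formula to a finite set $J'$ and lists $\mathcal F_p$, $p\in P$, of a common length $D$.
The entries of the lists are linear functions on $\R^{J'}$ with non-negative rational coefficients.
For $f$ drawn uniformly from $\mathcal F_p$, the following hold.
\begin{enumerate}
\item[(a)]
If the formula is satisfiable, there is $x^\circ\ge0$ with $|x^\circ|=1$ such that $\Pr[f(x^\circ)=1]=p$ for all $p\in P$.
\item[(b)]
If the formula is unsatisfiable, every $x\ge0$ with $|x|\le1$ satisfies
\begin{equation}
\label{eq:spread}
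\Pr\bigl[f(x)>p|x|+\eta\bigr]\le\eta|x|\qquad\text{for all }p\in P .
\end{equation}
\end{enumerate}
\end{lemma}

We call $x$ \emph{spread} if it satisfies \eqref{eq:spread}.
For a given rational $x$, this can be checked in polynomial time.

Think of each $f$ as a player.
In case (a), a hidden design concentrates its benefit on a $p$ fraction of the players.
In case (b), no design gives more than about $p|x|$ to more than a few players.
The bound in \eqref{eq:spread} is proportional to $|x|$, which will exclude objections by arbitrarily small coalitions.

\begin{theorem}
\label{thm:hard}
Fix $\alpha\ge1$ and $\beta'>\beta^*(\alpha)$.
Unless $\mathrm{P}=\mathrm{NP}$, there is no $(\alpha,\beta')$-approximation.
This holds even if $|K|=1$, $A$ is a row of ones, all endowments are equal, all valuations are non-negative, and the objective is fixed to be utilitarian or fixed to be maximin.
\end{theorem}
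\begin{proof}
We may assume that $\beta'\le1$ is rational.
Pick a rational $\beta$ with $\beta^*(\alpha)<\beta<\beta'$, so that $\kappa(\beta)>\alpha$.
For an integer $m\ge2$, let
\[
p_t=\frac{1-\beta}{1-\beta+\beta t/m},\qquad t=1,\dots,m-1 .
\]
As $m$ grows, $\frac1m\sum_tp_t$ tends to $(1-\beta)\kappa(\beta)$.
We can therefore fix $m$ and a rational $0<\eta\le1/4$ such that
\begin{equation}
\label{eq:choice}
\frac1m\sum_{t=1}^{m-1}p_t-\eta>\alpha(1-\beta+6\eta).
\end{equation}

Given a formula, apply Lemma~\ref{lem:tests} with $P=\{p_1,\dots,p_{m-1}\}$.
The goods are $J=\{0\}\cup J'$, and each uses one unit of the single resource.
We write designs as $x=(x_0,x')$ and call $x$ spread if $x'$ is spread.
There are $m$ groups of $D$ players, and each player owns $1/(mD)$ units of the resource.
For $t<m$, group $t$ has one player for each $f\in\mathcal F_{p_t}$, with utility
\[
f(x')+c_tx_0,\qquad\text{where } c_t=\frac{p_t\,t}{(1-2\eta)m}+\eta .
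\]
Group $m$ consists of \emph{anchors}, with utility $\Gamma x_0$ for a number $\Gamma>0$ chosen later.
Let $e_0$ be the design that spends everything on good $0$.
We claim the following.
\begin{enumerate}
\item[(i)] If the formula is unsatisfiable, then every design is spread and $e_0$ is a core design.
\item[(ii)] If the formula is satisfiable, then no spread design with $x_0\ge\beta$ is $\alpha$-stable.
\end{enumerate}

\emph{Proof of (i).}
The first part is Lemma~\ref{lem:tests}(b).
Suppose that a coalition $S$ of share $w$ improves on $e_0$ with a design $y$.
Then $y_0<1$, since otherwise $y=e_0$, and $S$ contains no anchor.
Let $\tilde y=y'/(1-y_0)$ and $\mu=|\tilde y|$.
Since $y_0+|y'|\le w\le1$, we have $\mu\le w$.
Each member of $S$ in group $t$ has $f(\tilde y)>c_t$.

If $t\ge(1-2\eta)m\mu$, then $c_t\ge p_t\mu+\eta$.
By \eqref{eq:spread}, $S$ contains at most an $\eta\mu$ fraction of such a group.
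At most $(1-2\eta)m\mu$ groups have a smaller index.
Hence $w\le(1-2\eta)\mu+\eta\mu\le(1-\eta)w$, which is impossible.

\emph{Proof of (ii).}
Let $x$ be spread with $x_0\ge\beta$.
Since $\eta\le1/4$, we have $c_t\le p_tt/m+5\eta$.
Thus all but an $\eta$ fraction of each group $t<m$ have utility at most
\[
p_t(1-x_0)+\eta+c_tx_0\le p_t\Bigl(1-x_0\bigl(1-\tfrac tm\bigr)\Bigr)+6\eta\le p_t\Bigl(1-\beta+\tfrac{\beta t}m\Bigr)+6\eta=1-\beta+6\eta .
\]
Let $S$ consist of the non-anchors who satisfy this bound and have $f(x^\circ)=1$.
Its share $w$ is at least $\frac1m\sum_tp_t-\eta$.
The design $(0,wx^\circ)$ is affordable for $S$ and gives each member utility $w$.
By \eqref{eq:choice}, $x$ is not $\alpha$-stable.

\emph{Deciding satisfiability.}
We choose $\Gamma$ so that $g(x)\ge\beta'g(e_0)$ implies $x_0\ge\beta$.
For the maximin objective, take $\Gamma=\eta$.
Every player values good $0$ at $\eta$ or more, so $g(x)=\eta x_0$.
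For the utilitarian objective, let $C$ be the sum over non-anchors of their largest valuations, and take $\Gamma=C/(\beta'-\beta)$.
The implication then follows from $g(x)\le D\Gamma x_0+C$ and $g(e_0)\ge D\Gamma$.

Run an $(\alpha,\beta')$-approximation, and check whether its output is spread and has $x_0\ge\beta$.
If the formula is unsatisfiable, then $\OPT\ge g(e_0)$ by (i), and the check succeeds.
If the formula is satisfiable, the check fails by (ii).
\end{proof}

The same reduction limits what can be modeled compactly, however much time a solver is given.

\begin{corollary}
\label{cor:mip}
Fix $\alpha\ge1$ and $\beta'>\beta^*(\alpha)$.
Unless $\mathrm{NP}=\text{\rm co-NP}$, no polynomial-time algorithm maps each single-resource game and objective to a rational MIP with the following two properties.
Every feasible solution projects to an $\alpha$-stable design, and some feasible solution projects to a design of value at least $\beta'\cdot\OPT$.
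\end{corollary}
\begin{proof}
Apply such an algorithm to the game above, and add the constraint $x_0\ge\beta$.
If the formula is unsatisfiable, the resulting MIP is feasible.
It then has a solution of polynomial encoding length \citep{schrijver86}, and this solution is spread.
If the formula is satisfiable, no feasible solution is spread.
Unsatisfiability would therefore have short certificates.
\end{proof}

A second resource lets one player be essential to every objection.
The threshold then falls to the baseline.

\begin{theorem}
\label{thm:two}
Fix a rational $\alpha\ge1$.
Consider NTU LP games with unrestricted endowments, with one core design supplied as part of the input.
There is an $(\alpha,1-1/\alpha)$-approximation.
For $\beta'>1-1/\alpha$, there is no $(\alpha,\beta')$-approximation unless $\mathrm{P}=\mathrm{NP}$, even if $|K|=2$, all data are non-negative, and the objective is utilitarian or maximin.
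\end{theorem}
\begin{proof}
Let $x^c$ be the given core design, and let $x^g$ maximize $g$ over $X$.
The design $x^c/\alpha+(1-1/\alpha)x^g$ gives each player at least $u_i(x^c)/\alpha$, so it is $\alpha$-stable.
Its value is at least $(1-1/\alpha)\OPT$.

For the lower bound, again assume that $\beta'\le1$ is rational.
Pick rationals $\beta\in(1-1/\alpha,\beta')$ and $p>0$ with $\alpha(1-\beta+4p)<1$.
Apply Lemma~\ref{lem:tests} with $P=\{p\}$ and $\eta=p/4$.
The goods are again $\{0\}\cup J'$, and the resources are money and labor.
Each good uses one unit of money.
Good $0$ uses one unit of labor, and each other good uses $p/2$ units.
The players are as follows.
\begin{itemize}
\item An \emph{owner} has one unit of money and utility $|x'|+2px_0$.
\item For each $f\in\mathcal F_p$, a \emph{worker} has $1/D$ units of labor and utility $f(x')+2px_0$.
\item One anchor has no endowment and utility $\Gamma x_0$.
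\end{itemize}
A coalition without the owner can produce nothing.
Any design with $|x'|=1$ gives the owner her maximum utility, so it is a core design, and we supply one.
We verify claims (i) and (ii) from the proof of Theorem~\ref{thm:hard}.

Suppose that the formula is unsatisfiable and that $S$ improves on $e_0$ with a design $y$.
Then $S$ contains the owner, so $y_0<1$ and $y'\ne0$.
Let $\tilde y=y'/(1-y_0)$ and $\mu=|\tilde y|\in(0,1]$.
Each worker in $S$ has $f(\tilde y)>2p\ge p\mu+\eta$.
By \eqref{eq:spread}, $S$ owns at most $\eta\mu=p\mu/4$ units of labor.
But $y$ needs $y_0+(1-y_0)p\mu/2\ge p\mu/2$ units.
This proves (i).

Suppose that the formula is satisfiable and that $x$ is spread with $x_0\ge\beta$.
The owner has utility at most $1-\beta+2p$, and all but an $\eta$ fraction of the workers have utility at most $4p$.
Among these workers, those with $f(x^\circ)=1$ own at least $p-\eta\ge p/2$ units of labor.
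Together with the owner they can afford $(0,x^\circ)$, which gives each of them utility $1$.
Since $\alpha(1-\beta+4p)<1$, this proves (ii).

The choice of $\Gamma$ and the decision procedure are as before, with one anchor in place of $D$.
\end{proof}

\subsection{Algorithmic Techniques}
\label{sec:algorithms}

We first turn Theorems~\ref{thm:repair} and~\ref{thm:repairconcave} into a linear program.
We then show what can be gained by solving MIPs along the way.

\subsubsection{Linear Programming Algorithm}
\label{sec:lp}

Fix $\alpha>1$ and a rational $0<\beta<\beta^*(\alpha)$.
Choose rationals $\bar\alpha\in[\kappa(\beta),\alpha)$ and $0<\eta<1$ with $\bar\alpha+1\le(1-\eta^2)(\alpha+1)$.
This also gives $\bar\alpha\le(1-\eta^2)\alpha$.
Let $\Theta_i$ be the set of numbers $\beta w_i\bar u_i(1+\eta)^r$, $r=0,1,\dots$, that do not exceed $\bar u_i$.
The algorithm solves
\begin{equation}
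\label{eq:lp}
\begin{aligned}
\max_{x,a,s}\quad&g(x)\\
\text{s.t.}\quad&x\in X,\quad s\ge0,\quad\hat\rho(s)\le\bar\alpha,\\
&\beta w_i\bar u_i\le a_i\le u_i(x)&&\forall i\in N,\\
&s_i\ge2/\theta-a_i/\theta^2&&\forall i\in N,\ \theta\in\Theta_i .
\end{aligned}
\end{equation}
The last constraints are tangents to the curve $s_i=1/a_i$.

\begin{theorem}
\label{thm:lp}
Program \eqref{eq:lp} can be written as a linear program of polynomial size.
Every optimal solution has $g(x)\ge\beta\cdot\OPT$.
The design $x$ is $\alpha$-stable for linear valuations and $(\alpha+1)$-stable for concave valuations.
\end{theorem}
\begin{proof}
Each $\Theta_i$ has $O\bigl(1+\log(1/(\beta w_i))/\eta\bigr)$ elements, all of polynomial encoding length.
Introduce a variable for each $\hat u_i(y,t_i)$ in \eqref{eq:rhohat}, bounded above by each affine piece.
For $s\ge0$, this expresses $\hat\rho(s)$ as the maximum over a fixed non-empty polyhedron of a linear function whose coefficients are affine in $s$.
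By duality, $\hat\rho(s)\le\bar\alpha$ is equivalent to a linear system in $s$ and the dual multipliers.
For linear valuations the system is
\[
\pi\ge0,\qquad A^T\pi\ge\sum_iw_is_iv^i,\qquad b(N)^T\pi\le\bar\alpha .
\]
The remaining constraints and the objective are linearized in the usual way.

Let $x^*$ attain $\OPT$.
Take $x=\beta x^*+(1-\beta)z$ from Theorem~\ref{thm:repair} or~\ref{thm:repairconcave}, and set $a_i=u_i(x)$ and $s_i=1/a_i$.
This point is feasible, by \eqref{eq:ir} and because the tangents lie below the curve.
Its value is at least $\beta\cdot\OPT$.

Finally, take any feasible point.
For each $i$, some $\theta\in\Theta_i$ satisfies $\theta\le a_i\le(1+\eta)\theta$.
Then
\[
s_iu_i(x)\ge s_ia_i\ge1-(a_i/\theta-1)^2\ge1-\eta^2 ,
\]
and Lemma~\ref{lem:cert} gives the claimed stability.
\end{proof}

\subsubsection{Cutting Plane Algorithm}
\label{sec:cuts}

Assume linear valuations.
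The membership MIP of \citet{mt25} takes a design with positive utilities and returns a coalition and a design with the largest multiplicative objection.
We pair it with cuts that can be read off directly from an objection.
They are analogues of the scheduling inequalities of \citet{queyranne93}.
A similar averaging argument relates the core to average fair share in \citet{allsv24}.

\begin{lemma}
\label{lem:cuts}
Let $S$ be a coalition, let $y\in X(S)$, and let $0<\theta_i\le u_i(y)$ for $i\in S$.
Every core design $x$ satisfies
\begin{equation}
\label{eq:cut}
\sum_{i\in S}w_i\frac{u_i(x)}{\theta_i}\ge\frac{w(S)}2 .
\end{equation}
In particular, every convex combination of core designs is $2$-stable.
\end{lemma}
\begin{proof}
Order $S$ by increasing $u_i(x)/\theta_i$, and let $W_i$ be the total share of the members up to and including $i$.
These members can afford $(W_i/w(S))y$.
As in Theorem~\ref{thm:repair}, it follows that $u_i(x)/\theta_i\ge W_i/w(S)$.
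Now use $\sum_{i\in S}w_iW_i\ge w(S)^2/2$.
For the last claim, an objection by a factor above $2$ violates \eqref{eq:cut} with $\theta_i=u_i(y)$.
\end{proof}

\begin{theorem}
\label{thm:cuts}
For every fixed rational $\epsilon>0$, a $(2+\epsilon)$-stable design with $g(x)\ge\OPT-\epsilon$ can be found with polynomially many calls to the membership MIP and polynomial additional time.
\end{theorem}
\begin{proof}
For $\tau\ge0$, let $P_\tau$ be the set of $x\in X$ that satisfy $g(x)\ge\tau$, the bounds \eqref{eq:ir}, and all cuts \eqref{eq:cut} in which each $\theta_i$ has the form $w_i\bar u_i(1+\epsilon/2)^r$ for an integer $r\ge0$.
This polytope is defined by inequalities of polynomial encoding length, and it is non-empty if $\tau\le\OPT$.

Run the ellipsoid method on $P_\tau$ \citep{gls88}.
When a query point $x$ satisfies the first three conditions, call the membership MIP.
If $x$ is $(2+\epsilon)$-stable, stop.
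Otherwise we obtain $S$ and $y$ with $u_i(y)>(2+\epsilon)u_i(x)$ for all $i\in S$.
Rounding $u_i(y)$ down to the grid gives $\theta_i>2u_i(x)$, so $x$ violates the corresponding cut.

After polynomially many steps, we either have a $(2+\epsilon)$-stable design of value at least $\tau$, or we know that $P_\tau=\emptyset$ and hence $\tau>\OPT$.
Bisection on $\tau$ completes the proof.
\end{proof}

\section{Application: Frequency Setting in Transit Systems}
\label{sec:transit}

The transit model of \citet{mt25} has a single resource.
Region $i$ contributes a budget $b^i$, and a unit of service on line $j$ costs $a_j>0$.
The condition $\rho(x)\le\alpha$ then reads
\begin{equation}
\label{eq:transit}
\sum_{i\in N}\frac{b^iv^i_j}{u_i(x)}\le\alpha\,a_j\qquad\text{for every line } j .
\end{equation}
The $i$th term is what region $i$ would pay for one more unit of line $j$ at its current cost per unit of utility.
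So \eqref{eq:transit} says that no line attracts offers above $\alpha$ times its cost.
Any stakeholder can verify this by direct calculation.

For their Chicago instance, with $77$ regions and $499$ lines, \eqref{eq:transit} consists of $499$ convex constraints and involves no integer variables.
By Theorem~\ref{thm:repair}, maximizing either of their welfare objectives under these constraints and the budget retains at least a $\beta^*(\alpha)$ fraction of its best value in the core.
Table~\ref{tab:values} lists some values.
These are worst-case guarantees; we report no computational experiments.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
Stability $\alpha$ & $1.1$ & $1.5$ & $2$ & $3$ & $5$\\ \hline
One resource: $\beta^*(\alpha)$ & $0.176$ & $0.583$ & $0.797$ & $0.940$ & $0.993$\\
Two or more resources: $1-1/\alpha$ & $0.091$ & $0.333$ & $0.500$ & $0.667$ & $0.800$\\ \hline
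\end{tabular}
\caption{Approximation thresholds, rounded to three digits. The second row assumes that a core design is given.}
\label{tab:values}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

With one resource, optimization over the core has an exact approximation threshold, and a linear program reaches it.
Proportional fairness is a worst-case optimal certificate of stability for this purpose: neither a polynomial-time algorithm nor a compact MIP retains more welfare, under standard complexity assumptions.
With two resources and unrestricted endowments, the simple mixture of a core design and an unconstrained optimum is already best possible.

We leave three questions open.
For concave valuations, our upper and lower bounds on the stability factor differ by $1$.
For algorithms that may solve MIPs, we do not know whether the factor $2$ in Theorem~\ref{thm:cuts} can be lowered.
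Finally, our repair argument scales designs continuously, and it does not apply to indivisible projects.

\section*{Appendix: Additional Proofs}

\subsection*{Proof of Theorem~\ref{thm:repairconcave}}

We use the inequality of \citet{fan72}.
Let $X$ be non-empty, compact and convex.
Let $\Psi:X\times X\to\R$ be lower semicontinuous in its first argument and concave in its second.
Then some $z\in X$ satisfies $\sup_y\Psi(z,y)\le\sup_y\Psi(y,y)$.

Write $\delta=1-\beta$ and $a_i(z)=u_i(\beta x^*+\delta z)$, which is positive by \eqref{eq:ir} and \eqref{eq:mono}.
Define
\[
\phi_i(z,y)=\sup_{t\ge0}\Bigl(\frac{\hat u_i(y,t)}{a_i(z)}-t\Bigr),\qquad\Psi(z,y)=\sum_iw_i\phi_i(z,y).
\]
Each $\phi_i$ is finite, because $\min_\ell c_{i\ell}=u_i(0)\le a_i(z)$.
It is lower semicontinuous in $z$, as a supremum of continuous functions.
It is concave in $y$, as a partial supremum of a jointly concave function.
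Moreover, $\sup_y\Psi(z,y)=\hat\rho(s)$ for $s_i=1/a_i(z)$.
So it suffices to show that $\Psi(z,z)\le\kappa(\beta)$ for every $z\in X$.

We claim that, for $0<W\le1$,
\begin{equation}
\label{eq:diag}
u_i(Wz)\le u_i(x^*)\quad\Longrightarrow\quad\phi_i(z,z)\le\frac1{\delta+\beta W}.
\end{equation}
Rescale $u_i$ so that $u_i(x^*)=1$, and write $a=a_i(z)$.
Fix $t>0$, and let $H=u_i(z/t)$ and $M=tH$.
By continuity at $t=0$, it is enough to bound $T=M/a-t$.
We may assume that $T>0$, that is, $H>a$.
Since $a\ge u_i(\delta z)$, this forces $\delta t<1$.
By concavity and \eqref{eq:mono},
\[
a\ge\delta t\,u_i(z/t)+(1-\delta t)\,u_i\Bigl(\frac{\beta x^*}{1-\delta t}\Bigr)\ge\delta M+\min\{\beta,1-\delta t\}.
\]
Let $\tau=M/(\delta M+\beta)$.
We show that $T\le\tau$ and $1/t\ge W$.

If $t\le1$, then $1/t\ge W$ and $a\ge\delta M+\beta$, so $T\le\tau$.

If $t>1$, then $H>a\ge\delta tH+1-\delta t$.
Hence $H>1$ and $a>1$.
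Since $u_i(Wz)\le1<H$, we get $1/t>W$.
Also $a\ge\delta M+\beta-\delta(t-1)$ and $\delta\tau\le1<a$.
Therefore $a\tau\ge M-\delta\tau(t-1)\ge M-at$, which is $T\le\tau$.

In both cases, \eqref{eq:mono} and $1/t\ge W$ give $M\le u_i(Wz)/W\le1/W$.
So $\tau\le1/(\delta+\beta W)$, which proves \eqref{eq:diag}.

Now number the players by decreasing $\phi_i(z,z)$, and let $W_i=w_1+\cdots+w_i$.
Since $x^*$ is a core design, some $j\le i$ has $u_j(W_iz)\le u_j(x^*)$.
By \eqref{eq:diag}, $\phi_i(z,z)\le\phi_j(z,z)\le1/(\delta+\beta W_i)$.
Summing as in Theorem~\ref{thm:repair} gives $\Psi(z,z)\le\kappa(\beta)$.
\qed

\subsection*{Proof of Lemma~\ref{lem:tests}}

\paragraph{Label Cover.}
An instance consists of a biregular bipartite graph with sides $Q$ and $R$, alphabets $\Sigma$ and $\Lambda$, and a map $\pi_{qr}:\Sigma\to\Lambda$ for each edge $qr$.
A labeling $\sigma$ assigns elements of $\Sigma$ to $Q$ and elements of $\Lambda$ to $R$.
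It satisfies the edge $qr$ if $\pi_{qr}(\sigma(q))=\sigma(r)$.
We use the following theorem \citep{almss98,raz98,feige98}.
For every $\gamma>0$, there is a polynomial-time reduction from 3-CNF formulas to instances with alphabets of constant size.
If the formula is satisfiable, some labeling satisfies all edges.
If it is unsatisfiable, every labeling satisfies at most a $\gamma$ fraction of the edges.

For $y:Q\times\Sigma\to\R_{\ge0}$, define
\[
Y(q)=\sum_{a\in\Sigma}y(q,a),\qquad F_y(r,\ell)=\E_{q\sim r}\sum_{a:\,\pi_{qr}(a)=\ell}y(q,a),
\]
where $q\sim r$ is a uniformly random neighbor of $r$.
All vertices are drawn uniformly.
Biregularity gives
\begin{equation}
\label{eq:mass}
\E_r\sum_\ell F_y(r,\ell)=\E_qY(q).
\end{equation}
If the formula is unsatisfiable and $Y(q)\le\lambda$ for all $q$, where $\lambda>0$, then
\begin{equation}
\label{eq:sound}
\sum_\ell F_y(r,\ell)\le\lambda\quad\text{for all } r,\qquad\text{and}\qquad\E_r\sum_\ell F_y(r,\ell)^2\le\gamma\lambda^2 .
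\end{equation}
The first bound is immediate.
For the second, label each $r$ by a maximizer of $F_y(r,\cdot)$, and give each $q$ the label $a$ with probability at least $y(q,a)/\lambda$.
In expectation this satisfies at least an $\E_r\max_\ell F_y(r,\ell)/\lambda$ fraction of the edges.
Hence $\E_r\max_\ell F_y(r,\ell)\le\gamma\lambda$, and the second bound follows from the first.

\paragraph{Construction.}
Let $\epsilon=\eta/4$ and $\gamma=\eta\epsilon^3/8$.
Fix an integer $L\ge342/(\eta\epsilon^2)$, and let $k=2^L$.
Set $J'=(Q\times\Sigma)^k$.
Thus each of the $k$ coordinates of a good holds a vertex and a label.

Arrange the $k$ coordinates as the leaves of a complete binary tree of depth $L$.
A \emph{block} is the set of leaves below a node.
For a block $I$ other than the root, let $I^+$ be its parent block and $I^-=I^+\setminus I$ its sibling.
Let $i(I)$ be the first coordinate in $I^-$.

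A random function $f$ for the parameter $p$ is drawn as follows.
Choose a uniform depth in $\{1,\dots,L\}$ and a uniform block $I$ of that depth.
Choose $q_I\in Q^I$ and $r\in R$ uniformly.
Choose $B\subseteq\Lambda$ by including each label independently with probability $p$.
Given $x\in\R^{J'}_{\ge0}$, let $y(q,a)$ be $|Q|^{|I|+1}$ times the total $x$-mass of the goods that have the vertices $q_I$ on $I$ and the pair $(q,a)$ in coordinate $i(I)$.
Define
\[
f(x)=\sum_{\ell\in B}F_y(r,\ell).
\]
This is linear in $x$, with non-negative rational coefficients.
Since $k$, $|\Sigma|$, $|\Lambda|$ and $P$ are constants, there are polynomially many goods and outcomes.
The probabilities of the outcomes have a common denominator $D$ of polynomial magnitude, the same for all $p\in P$.
Repeating each outcome in proportion to its probability gives the lists $\mathcal F_p$.

\paragraph{Proof of (a).}
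Let $\sigma$ satisfy all edges.
Let $x^\circ$ put mass $|Q|^{-k}$ on each good in which every vertex carries its label under $\sigma$.
Then $y(q,a)=\mathbf 1[a=\sigma(q)]$, so $F_y(r,\ell)=\mathbf 1[\ell=\sigma(r)]$.
Hence $f(x^\circ)=\mathbf 1[\sigma(r)\in B]$, which equals $1$ with probability $p$.

\paragraph{Proof of (b).}
Fix $p$ and $x\ge0$ with $\mu=|x|\le1$.
Let $(q_1,\dots,q_k)$ be uniform in $Q^k$.
For any set $I$ of coordinates, let $h_I$ be $|Q|^{|I|}$ times the $x$-mass of the goods that have the vertices $q_I$ on $I$.
Then $\E h_I=\mu$, and $\E[h_{I'}\mid q_I]=h_I$ whenever $I\subseteq I'$.
In the construction, $Y(q)$ is the value of $h_{I\cup\{i(I)\}}$ when coordinate $i(I)$ holds the vertex $q$.

Let $\psi(t)=t/(1+t)$ and $\Phi(I)=\E\psi(h_I)$.
By concavity, $0\le\Phi(I)\le\psi(\mu)\le\mu$.
For $a,b\ge0$ we have the identity
\[
\psi(a)+\psi'(a)(b-a)-\psi(b)=\frac{(b-a)^2}{(1+a)^2(1+b)} .
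\]
Taking expectations, for $I\subseteq I'$,
\begin{equation}
\label{eq:drop}
\Phi(I)-\Phi(I')=\E\frac{(h_{I'}-h_I)^2}{(1+h_I)^2(1+h_{I'})}\ge\E\bigl(\psi(h_{I'})-\psi(h_I)\bigr)^2 .
\end{equation}
In particular, $\Phi$ is non-increasing under inclusion.
For a block $I$, let $\Delta(I)=\Phi(I)-\Phi(I^+)$.
The parent of a uniform block of depth $d$ is a uniform block of depth $d-1$.
So the sum over depths telescopes, and the random block of the construction satisfies
\begin{equation}
\label{eq:telescope}
\E_I\Delta(I)\le\mu/L .
\end{equation}

Let $\lambda=\mu+2\epsilon\le2$.
Split $y=y_1+y_2$, where $y_1(q,a)=y(q,a)\min\{1,\lambda/Y(q)\}$, with $y_1(q,\cdot)=0$ if $Y(q)=0$.
Split $f(x)=f_1+f_2$ accordingly.
We bound the probabilities of three events.

\emph{Event 1: $h_I>\mu+\epsilon$.}
Fix $I$.
Comparing both $h_I$ and $h_{I^-}$ with $h_{I^+}$ through \eqref{eq:drop} gives
\[
\E\bigl(\psi(h_I)-\psi(h_{I^-})\bigr)^2\le2\Delta(I)+2\Delta(I^-).
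\]
The variables $h_I$ and $h_{I^-}$ are independent.
By Jensen's inequality, the same bound therefore holds for $\E(\psi(h_I)-\Phi(I^-))^2$.
On Event 1,
\[
\psi(h_I)-\Phi(I^-)\ge\psi(\mu+\epsilon)-\psi(\mu)\ge\epsilon/6 .
\]
The random blocks $I$ and $I^-$ have the same distribution.
By Markov's inequality and \eqref{eq:telescope}, Event 1 has probability at most $144\mu/(L\epsilon^2)$.

\emph{Event 2: $h_I\le\mu+\epsilon$ and $f_2>\epsilon$.}
Condition on $I$ and $q_I$ with $h=h_I\le\mu+\epsilon$.
By \eqref{eq:mass}, the conditional expectation of $f_2$ is at most $\E_q\max\{Y(q)-\lambda,0\}$.
If $Y>\lambda$, then $Y-h\ge Y-\lambda$ and $(Y-h)/(1+Y)\ge(\lambda-h)/(1+\lambda)\ge\epsilon/3$.
Since $(1+h)^2\le9$, it follows that
\[
\max\{Y-\lambda,0\}\le\frac{27}\epsilon\cdot\frac{(Y-h)^2}{(1+h)^2(1+Y)} .
\]
For fixed $I$, the last fraction has expectation $\Phi(I)-\Phi(I\cup\{i(I)\})$ over $q_I$ and $q$, by \eqref{eq:drop}.
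This is at most $\Delta(I)$, because $I\cup\{i(I)\}\subseteq I^+$.
By Markov's inequality and \eqref{eq:telescope}, Event 2 has probability at most $27\mu/(L\epsilon^2)$.

\emph{Event 3: $f_1>p\mu+3\epsilon$.}
The bounds \eqref{eq:sound} apply to $y_1$.
If $\mu\le\epsilon$, then $f_1\le\lambda\le3\epsilon$, and the event is impossible.
Suppose that $\mu>\epsilon$.
Given $I$, $q_I$ and $r$, the mean of $f_1$ over $B$ is at most $p\lambda\le p\mu+2\epsilon$.
Its variance is at most $\sum_\ell F_{y_1}(r,\ell)^2$.
By Chebyshev's inequality and \eqref{eq:sound}, Event 3 has probability at most $\gamma\lambda^2/\epsilon^2\le4\gamma\mu/\epsilon^3$.

If none of the three events occurs, then $f(x)\le p\mu+4\epsilon=p\mu+\eta$.
Their total probability is at most
\[
\Bigl(\frac{171}{L\epsilon^2}+\frac{4\gamma}{\epsilon^3}\Bigr)\mu\le\eta\mu ,
\]
which proves \eqref{eq:spread}.
\qed

\end{document}
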